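\documentclass[a4paper, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, enumerate}
\usepackage[hmargin=2.25cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title{Quantum dimensions, random walks and cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We prove the cut-off phenomenon for central random walks on the free orthogonal and free unitary quantum groups $O_{F}^{+}$ and $U_{F}^{+}$ when the Haar state is not a trace. The mixing time is governed by the geometric mean of the dimension and the quantum dimension of the fundamental representation. We also locate the threshold for absolute continuity, and we show that the limit profile can be a step function.
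\end{abstract}

\maketitle

\section{Introduction}

The cut-off phenomenon entered the theory of quantum groups with the thesis of J.P. McCarthy \cite{McC}, which deals with finite ones. A. Freslon then established it for $O_{N}^{+}$ and $S_{N}^{+}$ in \cite{Fre19}, and for $U_{N}^{+}$ and free wreath products in \cite{Fre18}. Limit profiles were later computed by A. Freslon, L. Teyssier and S. Wang in \cite{FTW} and by J. Delhaye in \cite{Del24, Del26}. All these results concern quantum groups of \emph{Kac type}, meaning that the Haar state is a trace. The universal quantum groups $O_{F}^{+}$ and $U_{F}^{+}$ of A. Van Daele and S. Wang \cite{VDW} are of Kac type only when $F$ is a multiple of a unitary matrix. For the other matrices the cut-off problem was, to our knowledge, open. We settle it here for $O_{F}^{+}$ with $F$ of size at least three, and for the analogues on $U_{F}^{+}$ of the walks of \cite{Fre18}.

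The difficulty is that the fundamental representation now has both a dimension $N$ and a quantum dimension $d\geq N$, and that the two usual tools see different ones. Take a central walk acting on this representation by the scalar $e^{-\gamma}$. The fundamental character tells it apart from the Haar state only up to $\ln(N)/\gamma$ steps, whereas the Plancherel formula gives a small upper bound only after $\ln(d)/\gamma$ steps. We will prove that the cut-off takes place halfway, after
\begin{equation*}
\frac{\ln(Nd)}{2\gamma}
\end{equation*}
steps, with a window of order $1/\gamma$. No assumption is made on the spectrum of $F^{*}F$, and $N$ may stay bounded as long as $d$ goes to infinity. This follows from two non-asymptotic estimates which, for $O_{F}^{+}$, apply to every central state.

Our starting point is the idea of \cite{Fre18}. Central states are built on a free product and carried over by monoidal equivalence. Their Fourier coefficients then factor along words, so that sums over representations become geometric series. In \cite{Fre18} the factorization serves for the upper bound, and one character suffices for the lower bound. Here the main work is the lower bound, and we use the factorization there too. We test the walk against coefficients of very long words, along which the modular weight first climbs and then comes back down. Their second moment is again a geometric series, with the same radius of convergence as the one in the upper bound.

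Two features have no counterpart in the Kac case. First, monoidally equivalent quantum groups carry the same central walks with the same eigenvalues, yet the cut-off times of these walks can differ by a factor of two. Second, when $d/N$ is large the distance stays close to $1$ up to the cut-off time itself. If moreover the spectrum of $F^{*}F$ is spread out, the limit profile is a step function, while those of \cite{FTW} are continuous. The reason is a loss of absolute continuity, which in the Kac case was analysed in \cite{FTW}. We do not treat $SU_{q}(2)$, and we do not compute the profile for an arbitrary spectrum.

The paper is organized as follows. Section \ref{sec:preliminaries} collects the representation theory that we need. In Section \ref{sec:walks} we construct the walks and prove the upper and lower bounds, which are gathered in Theorem \ref{thm:main}. Section \ref{sec:cutoff} deduces the cut-off (Theorem \ref{thm:cutoff}), the step profile (Theorem \ref{thm:step}) and the threshold for absolute continuity (Theorem \ref{thm:ac}).

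\section{Preliminaries}\label{sec:preliminaries}

We refer to \cite{NT} for the general theory. Let $\G$ be a compact quantum group with Hopf $*$-algebra $\O(\G)$, enveloping C*-algebra $C(\G)$ and Haar state $h$. A state on $\O(\G)$ is \emph{absolutely continuous} if it extends to a normal state on $L^{\infty}(\G)$. As in \cite{FTW}, we set
\begin{equation*}
\|\varphi - h\|_{TV} = \frac{1}{2}\|\varphi - h\|_{C(\G)^{*}}.
\end{equation*}
This is at least $\varphi(e) - h(e)$ for any projection $e\in C(\G)^{**}$. For absolutely continuous states it is the distance used in \cite{Fre18}.

Each irreducible representation $v^{w}$ has a positive Woronowicz matrix $Q_{w}$ and a quantum dimension $d_{w} = \Tr(Q_{w}) = \Tr(Q_{w}^{-1})$. In orthonormal bases where these matrices are diagonal, the coefficients $v^{w}_{ij}$ are pairwise orthogonal for both forms $h(x^{*}y)$ and $h(yx^{*})$, and
\begin{equation}\label{eq:schur}
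h(v^{w*}_{ij}v^{w}_{ij}) = \frac{(Q_{w})_{ii}^{-1}}{d_{w}}, \qquad h(v^{w}_{ij}v^{w*}_{ij}) = \frac{(Q_{w})_{jj}}{d_{w}}.
\end{equation}
A state is \emph{central} if $\varphi(v^{w}_{ij}) = a_{w}\delta_{ij}$ for some scalars $a_{w}$, which we call its \emph{coefficients}. Convolution of central states multiplies the coefficients.

Let $u_{n}$ be the polynomials given by $u_{0} = 1$, $u_{1}(t) = t$ and $tu_{n} = u_{n+1} + u_{n-1}$. For $t\geq 2$, let $q(t)\in\, ]0, 1]$ satisfy $q(t) + q(t)^{-1} = t$. Then $1/t\leq q(t)\leq 2/t$ and
\begin{equation}\label{eq:cheb}
q(t)^{-n}\leq u_{n}(t) = q(t)^{-n}\sum_{j=0}^{n}q(t)^{2j}\leq t^{n}.
\end{equation}

We treat $O_{F}^{+}$ and $U_{F}^{+}$ together. Let $I$ be a set of $sN$ \emph{indices} with an involution $i\mapsto\bar{i}$. Fix numbers $Q_{i} > 0$ with $Q_{\bar{i}} = Q_{i}^{-1}$, and signs $\epsilon_{i}$ such that $\epsilon_{i}\epsilon_{\bar{i}}$ does not depend on $i$.
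\begin{itemize}
\item In the \emph{orthogonal case}, $s = 1$, all the indices have the same colour $\circ = \bar{\circ}$, and the involution has at most one fixed point.
\item In the \emph{unitary case}, $s = 2$, the involution exchanges two colours $\circ$ and $\bullet = \bar{\circ}$, all the signs are $1$, and the sum of the $Q_{i}$ is the same over both colours.
\end{itemize}
In both cases $d$ denotes the sum of the $Q_{i}$ over one colour.

\begin{de}
Let $\O(\G)$ be the universal $*$-algebra generated by the entries of a unitary matrix $v = (v_{ij})_{i, j\in I}$ such that $v_{ij} = 0$ when $i$ and $j$ have different colours and
\begin{equation}\label{eq:relation}
v_{ij}^{*} = \epsilon_{i}\epsilon_{j}(Q_{j}/Q_{i})^{1/2}v_{\bar{i}\bar{j}}.
\end{equation}
The coproduct is given by $\Delta(v_{ij}) = \sum_{k}v_{ik}\otimes v_{kj}$.
\end{de}

Up to isomorphism, this gives all the quantum groups $O_{F}^{+}$ with $F\bar{F} = \pm 1$ and all the quantum groups $U_{F}^{+}$, for $F$ of size $N$ (see \cite{BDRV}). We have $d\geq N$, with equality exactly in the Kac case. \emph{From now on we assume that $d\geq 3$, that $N\geq 3$ in the orthogonal case and that $N\geq 2$ in the unitary case.} We write $q = q(d)$.

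Let $K = \ell^{2}(I)$. For a multi-index $\mathbf{i} = (i_{1}, \dots, i_{n})$, let $e_{\mathbf{i}}\in K^{\otimes n}$ be the basis vector and let $Q_{\mathbf{i}}$ and $\epsilon_{\mathbf{i}}$ be the products of the $Q_{i_{k}}$ and of the $\epsilon_{i_{k}}$. We denote by $Q$ the operator $e_{\mathbf{i}}\mapsto Q_{\mathbf{i}}e_{\mathbf{i}}$ and by $J$ the antiunitary $e_{\mathbf{i}}\mapsto\epsilon_{\mathbf{i}}e_{\bar{i}_{n}}\otimes\cdots\otimes e_{\bar{i}_{1}}$, whatever $n$ is. For $c\in B(K^{\otimes n})$, set $\bar{c} = JcJ^{-1}$ and
\begin{equation*}
x(c) = (\Tr\otimes\id)\big((c\otimes 1)v^{\otimes n}\big)\in\O(\G).
\end{equation*}
Then $x(c)x(c') = x(c\otimes c')$. If $c$ commutes with $Q$, Equation \eqref{eq:relation} gives $x(c)^{*} = x(\bar{c})$.

A \emph{word} $w$ is a finite sequence of colours. We write $\vert w\vert$ for its length, $\bar{w}$ for the reversed word with conjugate colours, and $w_{>r}$ for $w$ without its first $r$ letters. Let $K^{\otimes w}$ be the span of the vectors $e_{\mathbf{i}}$ whose sequence of colours is $w$. The vector
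\begin{equation*}
\Lambda_{w} = \sum_{e_{\mathbf{i}}\in K^{\otimes w}}Q_{\mathbf{i}}^{-1/2}Je_{\mathbf{i}}\otimes e_{\mathbf{i}}\in K^{\otimes\bar{w}}\otimes K^{\otimes w}
\end{equation*}
is invariant. Let $H_{w}$ be the space of vectors of $K^{\otimes w}$ which are killed by the contractions $\Lambda_{\circ}^{*}$ and $\Lambda_{\bar{\circ}}^{*}$ on every pair of adjacent legs, and let $P_{w}$ be the projection onto it. T. Banica proved in \cite{Ban96, Ban97} that the spaces $H_{w}$ carry a complete family of pairwise inequivalent irreducible representations, and that
\begin{equation}\label{eq:fusion}
H_{\bar{w}}\otimes H_{w'}\simeq\bigoplus_{r}H_{\overline{w_{>r}}\,w'_{>r}},
\end{equation}
where $r\geq 0$ runs through the lengths of the common prefixes of $w$ and $w'$. We have $JH_{w} = H_{\bar{w}}$, and $Q_{w}$ is the restriction of $Q$.

The \emph{blocks} of $w$ are its maximal subwords in which each letter is the conjugate of the preceding one. In the orthogonal case a non-empty word is a single block. The projection $P_{w}$ is the tensor product of the Jones--Wenzl projections of the blocks. If these have lengths $n_{1}, \dots, n_{p}$, then
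\begin{equation*}
\dim(H_{w}) = \prod_{i=1}^{p}u_{n_{i}}(N) \quad\text{and}\quad q^{-\vert w\vert}\leq d_{w} = \prod_{i=1}^{p}u_{n_{i}}(d)\leq d^{\vert w\vert}.
\end{equation*}
Set $K_{n} = \bigoplus_{\vert w\vert = n}H_{w}$, and let $R$ be the largest root of $X^{2} - sNX + s$. Thus $R = q(N)^{-1}$ in the orthogonal case and $R = N + \sqrt{N^{2} - 2}$ in the unitary case. In both cases $R > 2$ and $N/2\leq R\leq 2N$.

\begin{lem}\label{lem:growth}
For $n\geq 1$, we have $R\dim(K_{n-1})\leq\dim(K_{n})\leq 5R^{n}/4$.
\end{lem}

\begin{proof}
Set $B = \sum_{n\geq 1}u_{n}(N)X^{n} = (1 - NX + X^{2})^{-1} - 1$. The generating series of $\dim(K_{n})$ is $1 + B$ in the orthogonal case. In the unitary case a non-empty word is determined by its first letter and the lengths of its blocks, so that the series is $1 + 2\sum_{p\geq 1}B^{p}$. Both expressions equal $(1 - sNX + sX^{2})^{-1}$. Hence $\dim(K_{n}) = R^{n}\sum_{j=0}^{n}(s/R^{2})^{j}$, and $s/R^{2}\leq 1/5$ by our assumption on $N$.
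\end{proof}

\section{Central random walks}\label{sec:walks}

Let $z\in\T$, with $z = \pm 1$ in the orthogonal case. Multiplying $v_{ij}$ by $z$ for the colour $\circ$ and by $\bar{z}$ for the colour $\bullet$ defines an automorphism $\vartheta_{z}$ of $\O(\G)$. It multiplies the coefficients of $H_{w}$ by $z^{\deg(w)}$, where $\deg(w)$ is the number of letters $\circ$ minus the number of letters $\bullet$. For $t\in[0, d]$ and $\zeta = tz$, there is a central state $\varphi_{\zeta} = \varphi_{t}\circ\vartheta_{z}$ with coefficients
\begin{equation}\label{eq:states}
a_{w} = z^{\deg(w)}\prod_{i=1}^{p}\frac{u_{n_{i}}(t)}{u_{n_{i}}(d)},
\end{equation}
where $n_{1}, \dots, n_{p}$ are the lengths of the blocks of $w$.

In the orthogonal case this is known from \cite{DFY}, and the central states are exactly the mixtures of the $\varphi_{\zeta}$ for $\zeta\in[-d, d]$ (see also \cite{GJ}). In the unitary case we follow \cite{DFY, Fre18}. By \cite{Ban97, BDRV}, $\G$ is monoidally equivalent to the free complexification of $SU_{q}(2)$, whose Hopf $*$-algebra sits inside $\O(SU_{q}(2))\ast\O(\T)$. There, $w$ becomes an alternating product of the representations $n_{1}, \dots, n_{p}$ of $SU_{q}(2)$ and of characters of $\T$ whose exponents add up to $\deg(w)$. The conditionally free product \cite{BLS} of $\varphi_{t}$ and of the evaluation at $z$ is a state which is multiplicative on alternating products of elements of Haar mean zero. It therefore has the coefficients \eqref{eq:states}. Finally, monoidal equivalence preserves the coefficients of central states by \cite[Prop 6.3]{Fre13}.

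We will study the walks generated by the mixtures $\varphi_{\mu} = \int\varphi_{\zeta}\dd\mu(\zeta)$, where $\mu$ is a probability measure. When $\vert\zeta\vert$ is constant and $d = N$, these are the walks on $U_{N}^{+}$ associated in \cite{Fre18} with a parameter $t$ and a measure on the circle. The size of a step is measured by
\begin{equation*}
\gamma(\zeta) = \ln\left(\frac{d}{\max(\vert\zeta\vert, 2)}\right).
\end{equation*}

\begin{de}
Let $\rho > 0$. A central state is \emph{$\rho$-regular} if its coefficients have the form $a_{w} = \prod_{i}b_{n_{i}}$, where $b_{0} = 1$ and the sequence $(b_{n}/b_{n-1})_{n\geq 1}$ is non-increasing and bounded below by $\rho$.
\end{de}

Concatenating two words merges at most two blocks, and $b_{m+n}\leq b_{m}b_{n}$. Deleting the first letter of a word only shortens its first block. A $\rho$-regular state therefore satisfies
\begin{equation}\label{eq:regular}
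a_{\bar{w}} = a_{w}, \qquad a_{ww'}\leq a_{w}a_{w'}, \qquad a_{w}\geq\rho^{r}a_{w_{>r}} > 0.
\end{equation}

\begin{lem}\label{lem:products}
Let $t_{1}, \dots, t_{k}\in[0, d]$, let $\varphi = \varphi_{t_{1}}\ast\cdots\ast\varphi_{t_{k}}$ and let $S = \gamma(t_{1}) + \cdots + \gamma(t_{k})$.
\begin{enumerate}[(i)]
\item The coefficients of $\varphi$ satisfy $\vert a_{w}\vert\leq e^{-S\vert w\vert}$.
\item If $t_{i}\geq 2$ for all $i$, then $\varphi$ is $\rho$-regular for $\rho = \prod_{i}(q/q(t_{i}))$.
\item If $de^{-S}\geq t_{0} > 2$, then $\varphi$ is $\rho$-regular for $\rho = q/q(t_{0})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t\in[2, d]$ and $b_{n} = u_{n}(t)/u_{n}(d)$. Since $u_{n+1}u_{n-1} = u_{n}^{2} - 1$,
\begin{equation*}
\frac{b_{n+1}b_{n-1}}{b_{n}^{2}} = \frac{1 - u_{n}(t)^{-2}}{1 - u_{n}(d)^{-2}}\leq 1.
\end{equation*}
Thus $b_{n}/b_{n-1}$ is non-increasing, starts at $t/d$ and tends to $q/q(t)$. This gives (ii). It also gives (i), because $\vert u_{n}(t)\vert\leq u_{n}(2)$ for $t\in[0, 2]$.

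In (iii), each $\gamma(t_{i})$ is at most $S < \ln(d/2)$, so that $t_{i} > 2$. The function $f(y) = \ln(q(de^{-y})/q)$ vanishes at $0$, and its derivative is $t/\sqrt{t^{2} - 4}$ with $t = de^{-y}$. It is therefore increasing and convex on $[0, \ln(d/2)]$, hence superadditive. Consequently $\sum_{i}f(\gamma(t_{i}))\leq f(S)\leq\ln(q(t_{0})/q)$, and (ii) applies.
\end{proof}

\subsection{Upper bound}

We need a version of the lemma of P. Diaconis and M. Shahshahani \cite{DS} which does not require a trace. Using only one of the two forms in \eqref{eq:schur} would lead to the series $\sum d_{w}^{2}\vert a_{w}\vert^{2}$, which is too large, so we average them. A similar symmetrization underlies the comparison of dimensions and quantum dimensions in \cite{KW}. The next statement holds for any compact quantum group.

\begin{lem}\label{lem:upper}
For any central state $\varphi$,
\begin{equation*}
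4\|\varphi - h\|_{TV}^{2}\leq\sum_{w\neq\emptyset}d_{w}\Tr\left(\frac{2}{Q_{w} + Q_{w}^{-1}}\right)\vert a_{w}\vert^{2}\leq\sum_{w\neq\emptyset}d_{w}\dim(H_{w})\vert a_{w}\vert^{2}.
\end{equation*}
If the first series converges, then $\varphi$ is absolutely continuous.
\end{lem}

\begin{proof}
Let $\Sigma$ be the first series and let $x = \sum x^{w}_{ij}v^{w}_{ij}\in\O(\G)$. Keeping only the diagonal terms in \eqref{eq:schur},
\begin{equation*}
\sum_{w, i}\frac{(Q_{w})_{ii} + (Q_{w})_{ii}^{-1}}{2d_{w}}\vert x^{w}_{ii}\vert^{2}\leq\frac{h(x^{*}x) + h(xx^{*})}{2}.
\end{equation*}
Since $(\varphi - h)(x) = \sum_{w\neq\emptyset}\sum_{i}a_{w}x^{w}_{ii}$, the Cauchy--Schwarz inequality yields
\begin{equation*}
\vert(\varphi - h)(x)\vert^{2}\leq\Sigma\,\frac{h(x^{*}x) + h(xx^{*})}{2}\leq\Sigma\|x\|^{2}.
\end{equation*}
This proves the estimate. If $\Sigma$ is finite, the first inequality and the Riesz representation theorem show that $\varphi - h$ is a sum of two vector functionals on $L^{2}(\G)$, hence is normal.
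\end{proof}

The quantity which will determine the mixing time is
\begin{equation*}
L = \frac{1}{2}\ln(Rd).
\end{equation*}
It differs from $\ln(Nd)/2$ by at most $\ln(2)/2$.

\begin{prop}\label{prop:upper}
Let $c > 0$. If a central state satisfies $\vert a_{w}\vert\leq e^{-(L+c)\vert w\vert}$ for all $w$, then $\|\varphi - h\|_{TV}\leq(e^{2c} - 1)^{-1/2}$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:growth} and \ref{lem:upper},
\begin{equation*}
4\|\varphi - h\|_{TV}^{2}\leq\sum_{n\geq 1}\frac{5}{4}R^{n}d^{n}e^{-2(L+c)n} = \frac{5}{4(e^{2c} - 1)}.\qedhere
\end{equation*}
\end{proof}

\subsection{Lower bound}

We now look for elements $x$ which are small for the Haar state, and for which $\varphi(x^{*}x)$ is close to $\vert\varphi(x)\vert^{2}$. Computing this second moment requires an estimate on the projections appearing in \eqref{eq:fusion}.

\begin{lem}\label{lem:contraction}
Let $g$ be a common prefix of $w$ and $w'$, of length $r\geq 1$. Let $\Pi_{r}$ be the projection onto the corresponding summand of \eqref{eq:fusion} and let $P = P_{\bar{w}}\otimes P_{w'}$. Then
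\begin{equation*}
\Pi_{r}\leq\frac{3}{2}q^{r}\,P(\id\otimes\Lambda_{g}\Lambda_{g}^{*}\otimes\id)P.
\end{equation*}
\end{lem}

\begin{proof}
Set $\beta = \overline{w_{>r}}\,w'_{>r}$ and let $T$ be the restriction of $P(\id\otimes\Lambda_{g}\otimes\id)$ to $H_{\beta}$. It is an intertwiner, so that $T^{*}T$ is a scalar $C$. If $C > 0$ then $\Pi_{r} = TT^{*}/C$, and it is enough to prove that $C\geq 2q^{-r}/3$.

The number $C$ is a product over the blocks of $g$, since they involve disjoint sets of legs. Any block of $g$ but the last is also a block of $w$ and of $w'$. If its length is $n$, it contributes $u_{n}(d)\geq q^{-n}$. The last block, of length $p$ say, is the beginning of a block of $w$ of length $n_{1}$ and of a block of $w'$ of length $n_{2}$. The $l = n_{1} + n_{2} - 2p$ remaining legs of these two blocks lie inside one block of $\beta$, so that $H_{\beta}$ is fixed by the Jones--Wenzl projection on them. The contribution of the last block is thus the squared norm of a Temperley--Lieb three-vertex. By the theta-net formula of \cite{KL} (see also \cite{BC}), with $[j] = u_{j-1}(d)$, it equals
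\begin{equation*}
\frac{[p]!\,[n_{1}-p]!\,[n_{2}-p]!\,[l+p+1]!}{[n_{1}]!\,[n_{2}]!\,[l+1]!} = q^{-p}\prod_{j=1}^{p}\frac{(1 - q^{2j})(1 - q^{2(l+1+j)})}{(1 - q^{2(n_{1}-p+j)})(1 - q^{2(n_{2}-p+j)})}.
\end{equation*}
The last product is at least $(1 - \sum_{j\geq 1}q^{2j})^{2}$, which exceeds $2/3$ because $q\leq q(3)$.
\end{proof}

For the rest of this subsection we fix $\rho > 0$ and set
\begin{equation*}
\kappa = q/\rho^{2}.
\end{equation*}
Let $\sigma$ be a density matrix on $K^{\otimes n}$ commuting with $Q$. For $1\leq r\leq n$, its partial trace $\sigma^{(r)}$ over the last $n - r$ legs also commutes with $Q$, and we define
\begin{equation*}
\En_{r}(\sigma) = \kappa^{r}\Tr\left((\sigma^{(r)})^{2}Q^{-1}\right).
\end{equation*}
These quantities factor along tensor products: $\En_{n+r}(\sigma\otimes\sigma') = \En_{n}(\sigma)\En_{r}(\sigma')$.

\begin{lem}\label{lem:moments}
Assume moreover that $\sigma = \sum_{w}\sigma_{w}$, where $\sigma_{w}$ is supported on $H_{w}$, and that all the words with $\sigma_{w}\neq 0$ have the same multiset of block lengths. Set $x = x(\sigma)$. Then $h(xx^{*})\leq q^{n}\Tr(\sigma^{2}Q)$, and any $\rho$-regular state $\varphi$ satisfies
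\begin{equation*}
\varphi(x)\geq\rho^{n} \quad\text{and}\quad \varphi(x^{*}x)\leq\varphi(x)^{2}\left(1 + \frac{3}{2}\sum_{r=1}^{n}\En_{r}(\sigma)\right).
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eq:schur}, $h(xx^{*}) = \sum_{w}\Tr(\sigma_{w}^{2}Q)/d_{w}$, which gives the first inequality. All the words occurring in $\sigma$ have the same coefficient $a$. Hence $\varphi(x) = a$, and $a\geq\rho^{n}$ by \eqref{eq:regular}.

Since $x^{*}x = x(\bar{\sigma}\otimes\sigma)$, the fusion rules give
\begin{equation*}
\varphi(x^{*}x) = \sum_{w, w'}\sum_{r}a_{\overline{w_{>r}}\,w'_{>r}}\Tr\big(\Pi_{r}(\bar{\sigma}_{w}\otimes\sigma_{w'})\big).
\end{equation*}
The traces are non-negative, and by \eqref{eq:regular} the coefficient in front of each is at most $a^{2}\rho^{-2r}$. The terms with $r = 0$ therefore contribute at most $a^{2}\sum_{w, w'}\Tr(\sigma_{w})\Tr(\sigma_{w'}) = a^{2}$. For $r\geq 1$, Lemma \ref{lem:contraction} and the definition of $\Lambda_{g}$ yield
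\begin{equation*}
\Tr\big(\Pi_{r}(\bar{\sigma}_{w}\otimes\sigma_{w'})\big)\leq\frac{3}{2}q^{r}\left\langle\left(\overline{\sigma_{w}^{(r)}}\otimes\sigma_{w'}^{(r)}\right)\Lambda_{g}, \Lambda_{g}\right\rangle = \frac{3}{2}q^{r}\Tr\left(\sigma_{w}^{(r)}\sigma_{w'}^{(r)}Q^{-1}\right).
\end{equation*}
The last trace vanishes when $w$ and $w'$ have different prefixes of length $r$. Summing over $w$ and $w'$, the terms of index $r$ contribute at most $3a^{2}\En_{r}(\sigma)/2$.
\end{proof}

To produce vectors of $K_{n}$, we use the following remark, variants of which appear in \cite{BC, BVY}. Say that a vector \emph{ends with} $i$ if it has the form $\xi\otimes e_{i}$, and similarly for the beginning. If $\xi\in K_{m}$ ends with $i$ and $\xi'\in K_{n}$ begins with $i'\neq\bar{i}$, then $\xi\otimes\xi'\in K_{m+n}$, because the only new contraction vanishes.

We now fix a set $A\subset I$ containing no index together with its conjugate. In the unitary case, $A$ consists of all the indices of colour $\circ$. In the orthogonal case, it contains one index with $Q_{i}\geq 1$ from each pair $\{i, \bar{i}\}$ with $i\neq\bar{i}$. Setting $d_{A} = \sum_{i\in A}Q_{i}$, we have $d\leq 2d_{A} + 1\leq 3d_{A}$. We also fix an index $1\in A$ and an index $2\notin\{1, \bar{1}\}$ of colour $\circ$, which exists by our assumption on $N$.

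\begin{lem}\label{lem:bricks}
If $\kappa < R$, there are an integer $\ell$ and a subspace $V\subset K_{\ell}$ such that:
\begin{enumerate}[(i)]
\item $\dim(V) > \kappa^{\ell}$;
\item $Q$ acts on $V$ as a scalar $\lambda\geq 1$;
\item for some $i_{0}\in\{1, \bar{1}\}$, all the vectors of $V$ begin and end with $i_{0}$;
\item $V = \bigoplus_{w}(V\cap H_{w})$, and the words which occur have the same degree, the same multiset of block lengths, first blocks of the same length and last blocks of the same length.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the kernel of the map $K_{\ell-2}\to K_{\ell-3}\oplus K_{\ell-3}$ given by
\begin{equation*}
\xi\mapsto\big((e_{\bar{1}}^{*}\otimes\id)\xi, (\id\otimes e_{\bar{1}}^{*})\xi\big).
\end{equation*}
Then $W' = e_{1}\otimes W\otimes e_{1}$ is contained in $K_{\ell}$, and Lemma \ref{lem:growth} gives $\dim(W')\geq(R - 2)R^{\ell-3}$. The space $W'$ is invariant under $Q$ and under the projections onto the spaces $K^{\otimes w}$. It therefore splits according to the eigenvalue of $Q$ and to the data listed in (iv).

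There are at most $(\ell+1)^{sN}$ eigenvalues, $2\ell + 1$ degrees, $\ell^{2}$ pairs of lengths, and $e^{O(\sqrt{\ell})}$ partitions of $\ell$. Hence one of the pieces has dimension at least $R^{\ell}e^{-o(\ell)}$, which exceeds $\kappa^{\ell}$ for large $\ell$. We take this piece if its eigenvalue is at least $1$, and its image under $J$ otherwise.
\end{proof}

A mixture of singular states may well be absolutely continuous. It is therefore important that the projection in the next statement is the same for all $\rho$-regular states.

\begin{prop}\label{prop:lower}
Assume that $\kappa = q/\rho^{2} < R$.
\begin{enumerate}[(i)]
\item No $\rho$-regular state is absolutely continuous.
\item For any $\varepsilon > 0$ there is a positive element $y\in\O(\G)$, fixed by all the automorphisms $\vartheta_{z}$, whose spectral projection $e = \mathbf{1}_{]1, +\infty[}(y)\in C(\G)^{**}$ satisfies
\begin{equation*}
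h(e)\leq\varepsilon \quad\text{and}\quad \varphi(e)\geq 1 - \frac{9\kappa}{2d} - \varepsilon
\end{equation*}
for every $\rho$-regular state $\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be given by Lemma \ref{lem:bricks} and let $\omega$ be the projection onto $V$ divided by $\dim(V)$. Let $p_{i}$ be the projection onto $e_{i}$ and set $\alpha = d_{A}^{-1}\sum_{i\in A}Q_{i}p_{i}$. For $j\geq 0$ and $m\geq 1$, consider the density matrix
\begin{equation*}
\sigma = \alpha^{\otimes j}\otimes p_{1}\otimes p_{2}\otimes\omega^{\otimes m}\otimes p_{2}\otimes\bar{\omega}^{\otimes m}
\end{equation*}
on $K^{\otimes n}$, where $n = j + 3 + 2m\ell$. At the junction of two consecutive factors the indices are never conjugate, so that $\sigma$ is supported on $K_{n}$. By Lemma \ref{lem:bricks}(iv), the words occurring in $\sigma$ have the same multiset of block lengths and the same degree. Thus Lemma \ref{lem:moments} applies to $x = x(\sigma)$, and $xx^{*}$ is fixed by every $\vartheta_{z}$.

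Set $\theta = \kappa/d_{A}$ and $\eta = \kappa^{\ell}/\dim(V) < 1$. Then
\begin{equation*}
\En_{1}(\alpha) = \theta, \qquad \En_{\ell}(\omega) = \eta\lambda^{-1}, \qquad \En_{\ell}(\bar{\omega}) = \eta\lambda.
\end{equation*}
For $r\leq j$ we get $\En_{r}(\sigma) = \theta^{r}$. For $r > j$, let $p$ be the number of factors $\omega$ or $\bar{\omega}$ entirely contained in the first $r$ legs. All the factors $\omega$ come before the factors $\bar{\omega}$ and $\lambda\geq 1$, so that these $p$ factors contribute at most $\eta^{p}$ to $\En_{r}(\sigma)$. Apart from $\alpha^{\otimes j}$, there remain at most three rank-one factors and one incomplete factor. Their contribution is bounded by a constant $C_{0}$ independent of $j$, $m$ and $r$. Each value of $p$ corresponds to at most $\ell + 2$ values of $r$, hence
\begin{equation}\label{eq:energy}
\sum_{r=1}^{n}\En_{r}(\sigma)\leq\sum_{r=1}^{j}\theta^{r} + C_{1}\theta^{j}, \quad\text{where } C_{1} = \frac{C_{0}(\ell + 2)}{1 - \eta}.
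\end{equation}

Now let $\delta\in\, ]0, 1[$, $y = \delta^{-2}\rho^{-2n}xx^{*}$ and $e = \mathbf{1}_{]1, +\infty[}(y)$. In $\Tr(\sigma^{2}Q)$ the powers of $\lambda$ cancel, so that
\begin{equation}\label{eq:haar}
h(e)\leq h(y)\leq\delta^{-2}\kappa^{n}\Tr(\sigma^{2}Q) = \delta^{-2}\big(\kappa\Tr(\alpha^{2}Q)\big)^{j}\kappa^{3}Q_{1}Q_{2}^{2}\,\eta^{2m}.
\end{equation}
For fixed $j$ and $\delta$, this tends to $0$ as $m$ goes to infinity. On the other hand, let $\varphi$ be $\rho$-regular. We have $\|(1 - e)x\|\leq\delta\rho^{n}\leq\delta\varphi(x)$, whence
\begin{equation*}
(1 - \delta)\varphi(x)\leq\vert\varphi(ex)\vert\leq\varphi(e)^{1/2}\varphi(x^{*}x)^{1/2}.
\end{equation*}
Together with Lemma \ref{lem:moments} and \eqref{eq:energy}, this gives, for all $m$,
\begin{equation}\label{eq:mass}
\varphi(e)\geq(1 - \delta)^{2}\left(1 + \frac{3}{2}\sum_{r=1}^{j}\theta^{r} + \frac{3}{2}C_{1}\theta^{j}\right)^{-1}.
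\end{equation}

To prove (i), take $j = 0$ and $\delta = 1/2$. By \eqref{eq:haar} and the faithfulness of $h$ on $L^{\infty}(\G)$, the images of the projections $e$ in $L^{\infty}(\G)$ tend strongly to $0$ as $m$ goes to infinity. If $\varphi$ were absolutely continuous, $\varphi(e)$ would tend to $0$, contradicting \eqref{eq:mass}.

As for (ii), note that $3\theta/2\leq 9\kappa/(2d)$. If $\theta\geq 1$, we can take $y = 0$. Otherwise, as $\delta\to 0$ and $j\to\infty$, the right-hand side of \eqref{eq:mass} tends to
\begin{equation*}
\frac{1 - \theta}{1 + \theta/2}\geq 1 - \frac{3\theta}{2}.
\end{equation*}
It suffices to choose first $\delta$ and $j$, and then $m$ large enough.
\end{proof}

The two bounds combine into a comparison with a classical random walk on the half-line.

\begin{thm}\label{thm:main}
Let $\zeta_{1}, \zeta_{2}, \dots$ be independent random variables with law $\mu$ and let $S_{k} = \gamma(\zeta_{1}) + \cdots + \gamma(\zeta_{k})$. Then, for all $k\geq 1$,
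\begin{align*}
\|\varphi_{\mu}^{\ast k} - h\|_{TV} & \leq\Prob(S_{k} < L + c) + \frac{1}{\sqrt{e^{2c} - 1}} && \text{if } c > 0, \\
\|\varphi_{\mu}^{\ast k} - h\|_{TV} & \geq\Prob(S_{k}\leq L - c) - \frac{6R}{d}e^{-2c} && \text{if } c\geq\ln\left(1 + \frac{4R}{d}\right).
\end{align*}
\end{thm}

\begin{proof}
The state $\varphi_{\mu}^{\ast k}$ is the expectation of the random state
\begin{equation*}
\psi = \varphi_{\zeta_{1}}\ast\cdots\ast\varphi_{\zeta_{k}} = (\varphi_{\vert\zeta_{1}\vert}\ast\cdots\ast\varphi_{\vert\zeta_{k}\vert})\circ\vartheta_{z},
\end{equation*}
where $z$ is the product of the phases. On the event $S_{k}\geq L + c$, Lemma \ref{lem:products}(i) and Proposition \ref{prop:upper} give $\|\psi - h\|_{TV}\leq(e^{2c} - 1)^{-1/2}$. The first inequality follows by convexity.

For the second one, set $t_{0} = de^{c-L} = e^{c}\sqrt{d/R}$. The assumption on $c$ implies
\begin{equation*}
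t_{0}\geq\sqrt{d/R} + 4\sqrt{R/d}\geq 4.
\end{equation*}
Let $\rho = q/q(t_{0})$. Using $q\geq 1/d$ and $t_{0}q(t_{0}) = 1 + q(t_{0})^{2}$, we get
\begin{equation*}
\kappa = \frac{q(t_{0})^{2}}{q}\leq\frac{d}{t_{0}^{2}}\big(1 + q(t_{0})^{2}\big)^{2} = Re^{-2c}\big(1 + q(t_{0})^{2}\big)^{2}.
\end{equation*}
Since $q(t_{0})^{2}\leq 4/t_{0}^{2} < 4R/d\leq e^{c} - 1$, we have $\kappa < R$. Since $t_{0}\geq 4$, we also have $\kappa\leq 4Re^{-2c}/3$.

Let $y$ and $e$ be given by Proposition \ref{prop:lower}(ii). On the event $S_{k}\leq L - c$, the state $\psi\circ\vartheta_{z}^{-1}$ is $\rho$-regular by Lemma \ref{lem:products}(iii). As $y$ is fixed by $\vartheta_{z}$, on this event
\begin{equation*}
\psi(e)\geq 1 - \frac{6R}{d}e^{-2c} - \varepsilon.
\end{equation*}
The spectral measure of $y$ under $\varphi_{\mu}^{\ast k}$ is the expectation of its spectral measure under $\psi$, because both are compactly supported and have the same moments. Hence $\varphi_{\mu}^{\ast k}(e) = \E[\psi(e)]$. We conclude by subtracting $h(e)\leq\varepsilon$ and letting $\varepsilon$ go to $0$.
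\end{proof}

\section{Cut-off and absolute continuity}\label{sec:cutoff}

We now consider a sequence of quantum groups as above such that $d\to\infty$, each with a measure $\mu$. The index of the sequence is omitted, and numbers of steps are rounded to integers. The walks have a \emph{cut-off at $k_{0}$ steps} if, for all $\varepsilon\in\, ]0, 1[$, the distance to $h$ tends to $1$ after $(1 - \varepsilon)k_{0}$ steps and to $0$ after $(1 + \varepsilon)k_{0}$ steps.

\begin{thm}\label{thm:cutoff}
Assume that $\mu$ is supported in $\{\vert\zeta\vert\geq d^{1 - o(1)}\}$ and that $\bar{\gamma} = \int\gamma\,\dd\mu$ is positive. Then the walk associated to $\varphi_{\mu}$ has a cut-off at
\begin{equation*}
\frac{\ln(Nd)}{2\bar{\gamma}}
\end{equation*}
steps. In particular, if $\vert\zeta\vert = d - \tau$ almost surely for a fixed $\tau > 0$, there is a cut-off at $d\ln(Nd)/(2\tau)$ steps.
\end{thm}

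\begin{proof}
We have $L\sim\ln(Nd)/2\to\infty$, and $\gamma = o(L)$ uniformly on the support of $\mu$. Hence $L/\bar{\gamma}\to\infty$, and the variance of $\gamma$ is $o(L\bar{\gamma})$. For $k\sim(1\pm\varepsilon)L/\bar{\gamma}$, the variance of $S_{k}$ is therefore $o(L^{2})$, so that $S_{k}/L\to 1\pm\varepsilon$ in probability. It remains to apply Theorem \ref{thm:main} with $c = \varepsilon L/2$, recalling that $R/d\leq 2$. In the particular case, $\bar{\gamma}\sim\tau/d$.
\end{proof}

When $\vert\zeta\vert$ is constant, $S_{k} = k\bar{\gamma}$ is deterministic, and Theorem \ref{thm:main} shows that the window is $O(1 + 1/\bar{\gamma})$. For $d = N$ we recover the time $N\ln(N)/\tau$ of \cite{Fre18, Fre19}.

Compare now, for an integer $d$, the quantum group $O_{d}^{+}$ with the orthogonal quantum group of size $N = 3$ and quantum dimension $d$. They are monoidally equivalent by \cite{BDRV}, and $\varphi_{d-\tau}$ has the same coefficients on both. Nevertheless, the cut-off occurs at $d\ln(d)/\tau$ steps on the first and at $d\ln(d)/(2\tau)$ steps on the second.

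The argument also covers the Brownian motion $\psi_{T} = \lim_{k}\varphi_{d-T/k}^{\ast k}$. Indeed, the conclusions of Lemma \ref{lem:products}(i) and (iii) pass to the limit, so that Theorem \ref{thm:main} holds for $\psi_{T}$ with $S_{k}$ replaced by $T/d$. There is thus a cut-off at time $dL$, with a window $O(d)$. In the Kac case, $dL$ is equal up to $o(N)$ to the times $N\ln(N)$ of \cite{FTW} and $N\ln(\sqrt{2}N)$ of \cite{Del24}.

We next look inside the window. The concentration of the spectrum of $Q$ will be measured by
\begin{equation*}
m(Q) = \frac{1}{sN}\sup_{y\in\mathbb{R}}\#\{i\in I \mid y\leq\ln(Q_{i}) < y + 1\}.
\end{equation*}

\begin{thm}\label{thm:step}
Assume that $\vert\zeta\vert$ is almost surely constant and that $k\bar{\gamma} - L$ converges to a real number $c$.
\begin{enumerate}[(i)]
\item If $d/N\to\infty$ and $c < 0$, then $\|\varphi_{\mu}^{\ast k} - h\|_{TV}\to 1$.
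\item If $m(Q)\to 0$, then $\|\varphi_{\mu}^{\ast k} - h\|_{TV}$ tends to $1$ for $c < 0$ and to $0$ for $c > 0$.
\end{enumerate}
\end{thm}

\begin{proof}
In (i) we have $R/d\to 0$. The lower bound of Theorem \ref{thm:main} therefore eventually applies with the parameter $\vert c\vert/2$, and it tends to $1$.

For (ii), let $X_{1}, X_{2}, \dots$ be independent copies of $\ln(Q_{i})$, with $i$ uniform in $I$. For any real number $y$, cutting the line into unit intervals gives
\begin{equation*}
\E\left[\frac{1}{\cosh(y + X_{1})}\right]\leq 2m(Q)\sum_{p\geq 0}\frac{1}{\cosh(p)}\leq 5m(Q).
\end{equation*}
By Jensen's inequality, $d/N = \E[\cosh(X_{1})]\geq(5m(Q))^{-1}$, so that (i) settles the case $c < 0$. Moreover, since $K_{n}$ is a $Q$-invariant subspace of $K^{\otimes n}$,
\begin{equation*}
\sum_{\vert w\vert = n}\Tr\left(\frac{2}{Q_{w} + Q_{w}^{-1}}\right)\leq(sN)^{n}\,\E\left[\frac{1}{\cosh(X_{1} + \cdots + X_{n})}\right]\leq 5m(Q)(sN)^{n}.
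\end{equation*}
Lemma \ref{lem:upper} and Lemma \ref{lem:products}(i) then yield
\begin{equation*}
4\|\varphi_{\mu}^{\ast k} - h\|_{TV}^{2}\leq 5m(Q)\sum_{n\geq 1}\left(\frac{sN}{R}e^{-2(k\bar{\gamma} - L)}\right)^{n}.
\end{equation*}
Because $m(Q)\geq 1/(sN)$, we have $N\to\infty$ and thus $sN/R\to 1$. For $c > 0$ the series is therefore eventually bounded, and the right-hand side tends to $0$.
\end{proof}

For instance, (ii) applies when $N\to\infty$ and the $Q_{i}$ of one colour are $\lambda^{N-1}, \lambda^{N-3}, \dots, \lambda^{1-N}$ for a fixed $\lambda > 1$. Our last result concerns a single quantum group. It shows that the geometric mean of the two dimensions also gives the exact threshold for absolute continuity.

\begin{thm}\label{thm:ac}
Let $\G = O_{F}^{+}$ with $N\geq 3$, let $t\in[2, d]$ and let $k\geq 1$. The state $\varphi_{t}^{\ast k}$ is absolutely continuous if
\begin{equation*}
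\left(\frac{q(d)}{q(t)}\right)^{k} < \sqrt{q(N)q(d)},
\end{equation*}
and it is not absolutely continuous if the reverse strict inequality holds.
\end{thm}

\begin{proof}
Let $\rho$ be the left-hand side. By \eqref{eq:cheb}, the term of index $n$ in the second series of Lemma \ref{lem:upper} is at most
\begin{equation*}
(n + 1)^{2k+2}\left(\frac{\rho^{2}}{q(N)q(d)}\right)^{n},
\end{equation*}
which proves the first assertion. The state is $\rho$-regular by Lemma \ref{lem:products}(ii), and the reverse inequality reads $q/\rho^{2} < q(N)^{-1} = R$. The second assertion is thus Proposition \ref{prop:lower}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban96} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996).

\bibitem{Ban97} T. Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997).

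\bibitem{BDRV} J. Bichon, A. De Rijdt and S. Vaes, \emph{Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups}, Comm. Math. Phys. \textbf{262} (2006).

\bibitem{BLS} M. Bo\.zejko, M. Leinert and R. Speicher, \emph{Convolution and limit theorems for conditionally free random variables}, Pacific J. Math. \textbf{175} (1996).

\bibitem{BC} M. Brannan and B. Collins, \emph{Highly entangled, non-random subspaces of tensor products from quantum groups}, Comm. Math. Phys. \textbf{358} (2018).

\bibitem{BVY} M. Brannan, R. Vergnioux and S.-G. Youn, \emph{Property RD and hypercontractivity for orthogonal free quantum groups}, Int. Math. Res. Not. (2021).

\bibitem{DFY} K. De Commer, A. Freslon and M. Yamashita, \emph{CCAP for universal discrete quantum groups}, Comm. Math. Phys. \textbf{331} (2014).

\bibitem{Del24} J. Delhaye, \emph{Brownian motion on the unitary quantum group. Construction and cutoff}, arXiv:2409.06552.

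\bibitem{Del26} J. Delhaye, \emph{Brownian motion on reflection quantum groups. Construction and cutoff}, arXiv:2601.18559.

\bibitem{DS} P. Diaconis and M. Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981).

\bibitem{Fre13} A. Freslon, \emph{Examples of weakly amenable discrete quantum groups}, J. Funct. Anal. \textbf{265} (2013).

\bibitem{Fre18} A. Freslon, \emph{Quantum reflections, random walks and cut-off}, Internat. J. Math. \textbf{29} (2018).

\bibitem{Fre19} A. Freslon, \emph{Cut-off phenomenon for random walks on free orthogonal quantum groups}, Probab. Theory Related Fields \textbf{174} (2019).

\bibitem{FTW} A. Freslon, L. Teyssier and S. Wang, \emph{Cutoff profiles for quantum L\'evy processes and quantum random transpositions}, Probab. Theory Related Fields \textbf{183} (2022).

\bibitem{GJ} S.K. Ghosh and C. Jones, \emph{Annular representation theory for rigid C*-tensor categories}, J. Funct. Anal. \textbf{270} (2016).

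\bibitem{KL} L.H. Kauffman and S.L. Lins, \emph{Temperley--Lieb recoupling theory and invariants of 3-manifolds}, Annals of Mathematics Studies \textbf{134}, Princeton University Press, 1994.

\bibitem{KW} J. Krajczok and M. Wasilewski, \emph{On the von Neumann algebra of class functions on a compact quantum group}, J. Funct. Anal. \textbf{283} (2022).

\bibitem{McC} J.P. McCarthy, \emph{Random walks on finite quantum groups: Diaconis--Shahshahani theory for quantum groups}, Ph.D. thesis, University College Cork, 2017.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es \textbf{20}, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{VDW} A. Van Daele and S. Wang, \emph{Universal quantum groups}, Internat. J. Math. \textbf{7} (1996).

\end{thebibliography}

\end{document}
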